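\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{The variance of lattice points on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost all $n$, we determine the size of the variance of the number of solutions of $x_1^2+x_2^2+x_3^2+x_4^2=n$ in a random spherical cap. It is asymptotic to the variance for independent random points when the angular radius is below $(\log n)^{-1/4-\varepsilon}$, and the exponent $1/4$ is sharp. For larger caps there is better than square-root cancellation. In particular, the mean square cap discrepancy of the $N$ solutions is $N^{-1/2}(\log n)^{-0.0987\ldots+o(1)}$. All results are unconditional.
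\end{abstract}

\maketitle

\section{Introduction}

A classical question in number theory asks how evenly the integer points on a large sphere are distributed. In four variables these points give the set
$$\mathcal{E}(n):=\{\mathbf v/\sqrt n:\ \mathbf v\in\mathbb Z^4,\ |\mathbf v|^2=n\}\subset S^3,$$
which becomes equidistributed as its cardinality $N=N(n)$ tends to infinity (see for instance Malyshev \cite{Ma}). Let $\mu$ be the uniform probability measure on $S^3$, let $C(\mathbf z,R)$ be the cap with centre $\mathbf z$ and angular radius $R$, and let $\mu_R\asymp R^3$ be its measure. Two standard measures of the quality of the equidistribution are the \emph{variance}
$$V(n,R):=\int_{S^3}\big(|\mathcal E(n)\cap C(\mathbf z,R)|-N\mu_R\big)^2\,d\mu(\mathbf z)$$
and the \emph{mean square discrepancy}
$$D(n):=\frac1N\left(\int_0^\pi V(n,R)\sin R\,dR\right)^{1/2}.$$
By Stolarsky's identity \cite{St}, $D(n)^2$ is also a constant multiple of the amount by which the mean Euclidean distance between two points of $\mathcal E(n)$ falls short of the mean distance on $S^3$. For $N$ independent uniform points the expected variance is $N\mu_R(1-\mu_R)$. The random model therefore predicts that
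\begin{equation}\label{Poisson}
V(n,R)\sim N\mu_R\qquad(R\to0),
\end{equation}
and that $D(n)$ has order $N^{-1/2}$.

For three squares, Bourgain, Rudnick and Sarnak \cite{BRS} conjectured the analogue of \eqref{Poisson} for caps of measure between $N^{-1+\varepsilon}$ and $N^{-\varepsilon}$. They proved the upper bound up to a factor $n^\varepsilon$ under the Lindel\"of hypothesis. Shubin \cite{Sh} obtained an upper bound of the conjectured order under the Grand Riemann Hypothesis, and Humphries and Radziwi\l\l{} \cite{HR} proved the asymptotic formula for certain thin annuli.

For four squares, the method of Lubotzky, Phillips and Sarnak \cite{LPS} (see also \cite{Sa}), which rests on Deligne's bound, gives
\begin{equation}\label{Deligne}
V(n,R)\ll\tau(n)^2N\mu_R,\qquad D(n)\ll\tau(n)N^{-1/2},
\end{equation}
where $\tau$ is the divisor function. For a typical $n$ the second estimate reads $D(n)\le N^{-1/2}(\log n)^{\log2+o(1)}$. In the other direction, Beck \cite{Be} showed that any $N$ points on $S^3$ have mean square discrepancy $\gg N^{-2/3}$. To our knowledge, neither the typical size of $D(n)$ nor the range of validity of \eqref{Poisson} has been determined.

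In this paper we answer both questions for almost all $n$. The following consequence of our main results shows that the lattice points are \emph{more} evenly distributed than random points. Let $\omega(n)$ be the number of distinct prime factors of $n$, and put
$$\delta:=\frac34\log\frac{\Gamma(5/3)\Gamma(8/3)}{\Gamma(7/3)}=0.09877\ldots.$$

\begin{corollary}\label{Disc}
For all $n$ outside a set of natural density zero, we have
$$D(n)=N^{-1/2}e^{-\delta\omega(n)}(\log\log n)^{O(1)}=N^{-1/2}(\log n)^{-\delta+o(1)}.$$
\end{corollary}

Here and below, a factor $(\log\log n)^{O(1)}$ is bounded both above and below by fixed powers of $\log\log n$. By the Erd\H os--Kac theorem, $\log(\sqrt N D(n))$ is thus asymptotically Gaussian, with mean $-\delta\log\log n$ and variance $\delta^2\log\log n$.

More generally, we find the size of the variance at every scale. Let $d\mu_{ST}=\frac2\pi\sin^2\theta\,d\theta$ be the Sato--Tate measure on $[0,\pi]$, and define
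$$\kappa(q):=\int_0^\pi|2\cos\theta|^{2q}\,d\mu_{ST}=\frac{\Gamma(2q+1)}{\Gamma(q+1)\Gamma(q+2)},$$
$$Q(r,R):=\min_{2/3\le q\le1}\kappa(q)^{r/q}R^{2-2/q}.$$
We say that a statement holds for \emph{almost all} $n\le x$ if it fails for $o(x)$ of them.

\begin{theorem}\label{Main}
Let $0<R\le1$. Then for almost all $n\le x$ we have
\begin{equation}\label{MainEq}
V(n,R)=N\mu_R\,Q(\omega(n),R)\,(\log\log x)^{O(1)}.
\end{equation}
The implied constant is absolute, and the bound $o(x)$ for the number of exceptions is uniform in $R$. For the upper bound in \eqref{MainEq}, one exceptional set serves for all $0<R\le\pi/2$.
\end{theorem}

If $R=(\log x)^{-a}$, there are three regimes. For $0\le a\le0.1566\ldots$ the minimum is attained at $q=2/3$, and $V(n,R)=NR^2(\log x)^{-2\delta+o(1)}$ scales like the boundary of the cap rather than its volume. As $a$ increases to $1/4$, the optimal $q$ increases to $1$. For $a>1/4$ we have $Q=1$. Our second theorem gives an asymptotic formula in this last range and describes the transition into it. We write $\Phi$ for the standard normal distribution function, and put $\nu:=(\pi^2/3-11/4)^{1/2}$.

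\begin{theorem}\label{Transition}
\textup{(a)} Fix $\varepsilon>0$. For almost all $n\le x$, we have $V(n,R)=(1+o(1))N\mu_R$ simultaneously for all $0<R\le(\log x)^{-1/4-\varepsilon}$.

\textup{(b)} Let $0<R\le1$. Then for almost all $n\le x$ we have
$$\frac{V(n,R)}{N\mu_R}=\Phi\left(\frac{2\log(1/R)-\omega(n)/2}{\nu\sqrt{\log\log x}}\right)+o(1),$$
where the error term and the number of exceptions are bounded uniformly in $R$.

In particular, given $R=R(x)\le 1$, we have $V(n,R)\sim N\mu_R$ for almost all $n\le x$ if and only if
$$\frac{\log(1/R)-\frac14\log\log x}{\sqrt{\log\log x}}\to+\infty.$$
\end{theorem}

Let us indicate where the exponents come from. The variance is a weighted sum of squares of Hecke eigenvalues $\lambda_f(n)$, and a cap of radius $R$ involves about $R^{-2}$ forms $f$. Each $\lambda_f(n)^2$ has mean value of order $1$, but is usually much smaller (see \cite{EMS,LRS}). The mean comes from a set of $n$ of density about $(\log x)^{-1/2}$, so it is visible only when $R^{-2}$ exceeds $(\log x)^{1/2}$. With fewer forms, the typical size of the sum is governed by a fractional moment. This is the mechanism of Derrida's random energy model \cite{De}, studied for sums of independent terms in \cite{BBM}. Fractional moments of Euler products play a comparable role in Harper's work \cite{Ha} on random multiplicative functions. For lattice points on a circle, upper bounds for the discrepancy for almost all $n$ were given by Erd\H os and Hall \cite{EH}.

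Our proofs need only pairwise independence of the Hecke eigenvalues, which is available through the work of Newton and Thorne \cite{NT}. They use multiplicativity in an essential way, and give no information on three squares. We also note that $R$ must be kept away from $\pi/2$ for the lower bound in \eqref{MainEq}, since $\mathcal E(n)=-\mathcal E(n)$ forces $V(n,\pi/2)=0$.

\section{Preliminary results}

Throughout, a \emph{newform} is a normalized holomorphic newform of level $2$ or $4$ and trivial character. We write its weight as $j(f)+1$, so that $j(f)$ is odd. By Deligne's theorem its normalized Hecke eigenvalues at odd primes satisfy
$$\lambda_f(p^a)=U_a(\theta_f(p)),\qquad U_a(\theta):=\frac{\sin(a+1)\theta}{\sin\theta},$$
with $\theta_f(p)\in[0,\pi]$. In particular $|\lambda_f(m)|\le\tau(m)$ for odd $m$.

We identify $S^3$ with the group of unit quaternions. Let $\rho_j$ be its irreducible unitary representation of dimension $j$. The character of $\rho_j$ at a quaternion with real part $\cos\theta$ is $U_{j-1}(\theta)$. Let $\mathcal O_8$ be the Lipschitz order $\mathbb Z^4$ and $\mathcal O_{24}$ the Hurwitz order. For $u\in\{8,24\}$ and odd $m$, the order $\mathcal O_u$ has $u\sigma(m)$ elements of norm $m$, where $\sigma$ is the sum of divisors. For odd $j\ge3$, let $\F_j=\F_j(u)$ be the list consisting of the newforms of weight $j+1$ and level $2$, together with, when $u=8$, two copies of each newform of weight $j+1$ and level $4$.

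We start with the Eichler--Jacquet--Langlands correspondence for these two orders (see \cite{JL,HPS}).

\begin{lemma}\label{JLlemma}
Let $j\ge3$ and $m$ be odd. The self-adjoint operator
$$T_j(m):=\frac1{u\sqrt m}\sum_{\mathbf v\in\mathcal O_u,\ |\mathbf v|^2=m}\rho_j(\mathbf v/\sqrt m)$$
vanishes on the orthogonal complement of the $\mathcal O_u^\times$-invariant vectors. On the invariant vectors its eigenvalues are $\lambda_f(m)$, for $f\in\F_j$.
\end{lemma}

In particular $|\F_j|\le j$. For odd $d$ we put
$$E_j(d):=\frac u{2j}\sum_{f\in\F_j}\lambda_f(d^2)-\frac1d.$$
In the trace of $T_j(d^2)$, the terms $\mathbf v=\pm d$ contribute $2j/(ud)$. There are $O(d^3)$ other terms, and each has $\sin\theta\gg1/d$. Hence
\begin{equation}\label{Trace}
E_j(d)\ll d^3/j.
\end{equation}

Next we recall the properties of
$$\mathcal L_{a,b}(s):=L(s,\operatorname{Sym}^af\times\operatorname{Sym}^bg)$$
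for distinct newforms $f,g$. A nontrivial quadratic twist of a newform has level divisible by $16$ or by an odd prime. So $f$ and $g$ do not have complex multiplication, and are not twists of one another. By \cite{NT}, all their symmetric powers are cuspidal automorphic. Moreover $\operatorname{Sym}^af\not\cong\operatorname{Sym}^ag$ for $a\ge1$. Otherwise, decomposing the tensor squares and using the uniqueness of isobaric decompositions \cite{JS}, we would get $\operatorname{Sym}^2f\cong\operatorname{Sym}^2g$, and $g$ would be a twist of $f$ by \cite{Ra}.

By Rankin--Selberg theory, $\mathcal L_{a,b}$ is therefore entire for $(a,b)\ne(0,0)$, and it is a self-dual $L$-function in the sense of \cite[Chapter 5]{IK}, of degree $(a+1)(b+1)$. Its local roots have modulus at most $1$. The shifts in its gamma factors are nonnegative and $\ll(a+b)(j(f)+j(g))$. Its conductor is at most $2^{(a+1)(b+1)}$, because the ramification at $2$ is tame.

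These facts give a saving in \eqref{Trace} on average over $d$, however large $d$ is. We use a large sieve argument of the type introduced by Duke and Kowalski \cite{DK}.

\begin{lemma}\label{Average}
There is an absolute constant $c>0$ such that, for $X\ge2$ and odd $j\ge3$,
$$\sum_{d\le X,\ d\text{ odd}}\frac{|E_j(d)|}{d}\ll j^{-c}(\log X)^5.$$
\end{lemma}

\begin{proof}
The variables $d,h$ are odd in this proof. For $f\ne g$, the series $\sum_h\lambda_f(h^2)\lambda_g(h^2)h^{-s}$ equals $\mathcal L_{2,2}(s)$ times an Euler product which is uniformly bounded for $\operatorname{Re}s\ge3/4$. Mellin inversion and the convexity bound give, for $Z\ge2$ and $f\neq g$ in $\F_j$,
$$\sum_h\lambda_f(h^2)\lambda_g(h^2)e^{-h/Z}\ll j^{O(1)}Z^{3/4}.$$
For $f=g$ the sum is at most $\sum_h\tau(h^2)^2e^{-h/Z}\ll Z(\log Z)^8$. By duality, there is an absolute integer $C\geq 1$ such that
\begin{equation}\label{LS}
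\sum_{f\in\F_j}\Big|\sum_{h\le Z}\alpha_h\lambda_f(h^2)\Big|^2\ll Z(\log Z)^8\sum_{h\le Z}|\alpha_h|^2\qquad(Z\ge j^C).
\end{equation}

By \eqref{Trace}, the terms $d\le j^{1/4}$ contribute $O(j^{-1/4})$ to the sum in the lemma. For $Y\ge j^{1/4}$ and suitable signs $\epsilon_d$, we have
$$\sum_{Y<d\le2Y}|E_j(d)|\ll1+\frac1j\sum_{f\in\F_j}|S_f|,\qquad S_f:=\sum_{Y<d\le2Y}\epsilon_d\lambda_f(d^2).$$
If $Y\ge j^C$, this is $\ll j^{-1/2}Y(\log Y)^4$ by \eqref{LS} and Cauchy--Schwarz.

Suppose now that $j^{1/4}\le Y<j^C$, and put $k=4C$. The Hecke relations give $S_f^k=\sum_{h\le(2Y)^k}\alpha_h\lambda_f(h^2)$, as an identity in the angles $\theta_f(p)$. Replace these angles by independent Sato--Tate variables, and call the resulting sum $S$. The $\lambda(h^2)$ become orthonormal, so $\sum_h\alpha_h^2=\E S^{2k}$. A tuple $(d_1,\dots,d_{2k})$ contributes to this expectation only if its product is squarefull, and it then contributes $O(Y^\varepsilon)$. There are $O(Y^k)$ squarefull numbers up to $(2Y)^{2k}$, so $\sum_h\alpha_h^2\ll Y^{k+\varepsilon}$ for every $\varepsilon>0$. Since $(2Y)^k\ge j^C$, we may apply \eqref{LS} to get
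$$\sum_{f\in\F_j}S_f^{2k}\ll Y^{2k+2\varepsilon}\ll j^{1/2}Y^{2k}.$$
By H\"older's inequality, $j^{-1}\sum_f|S_f|\ll Yj^{-1/(4k)}$. Summing over dyadic $Y$ completes the proof.
\end{proof}

Finally we need the joint Sato--Tate law with some uniformity in the weights. Results of this kind, and the absence of exceptional zeros on which they depend, are due to Thorner \cite{Th}, following the method of Goldfeld, Hoffstein and Lieman \cite{GHL}. We include a proof of the crude version that we use.

\begin{lemma}\label{ST}
There is an absolute constant $A\geq 1$ with the following property. Let $L$ be large, let $f\ne g$ be newforms with $j(f),j(g)\le\exp(L^2)$, and let $t\ge\exp(L^A)$. Let $p$ be chosen uniformly from the primes in $(t,te^{1/L^2}]$. If $F,G$ are functions on $[0,\pi]$ whose suprema and Lipschitz constants are $O(1)$, then
$$\E\big[F(\theta_f(p))G(\theta_g(p))\big]=\int F\,d\mu_{ST}\int G\,d\mu_{ST}+O(L^{-51}).$$
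\end{lemma}

\begin{proof}
By Jackson's theorem we may replace $F$ and $G$ by bounded cosine polynomials of degree at most $L^{51}$. These have bounded coefficients in the basis $(U_a)$, which is orthonormal for $\mu_{ST}$. By the prime number theorem, it is then enough to show that
\begin{equation}\label{PNT}
\sum_{2<p\le t}U_a(\theta_f(p))U_b(\theta_g(p))\log p\ll tL^{-200}
\end{equation}
for $t\ge\exp(L^A)$ with $A$ large, and $0\le a,b\le L^{51}$ not both zero. By symmetry we may assume $a\ge1$. Below, $M$ denotes a sufficiently large fixed power of $L$.

Let $\chi_{a,b}=U_a\otimes U_b$, an irreducible character of $SU(2)\times SU(2)$. Put $a'=2$, unless $(a,b)=(2,0)$, in which case put $a'=4$. For real $v$ we have
$$0\le|1+\chi_{a',0}+e^{iv}\chi_{a,b}|^2=\big\{(1+\chi_{a',0})^2+\chi_{a,b}^2\big\}+2\cos v\,\big\{(1+\chi_{a',0})\chi_{a,b}\big\}.$$
The first expression in braces contains the trivial character three times. The second does not contain it, and contains $\chi_{a,b}$ twice.

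Let $\beta+i\gamma$ be a nontrivial zero of $\mathcal L_{a,b}$, and let $1<\alpha\le2$. Evaluate the inequality at $(k\theta_f(p),k\theta_g(p))$ with $v=k\gamma\log p$, multiply by $p^{-k\alpha}\log p$, and sum over odd primes $p$ and $k\ge1$. Apply the partial fraction expansion of the logarithmic derivative \cite[Theorem 5.6]{IK} to each irreducible constituent, and discard all zeros but $\beta+i\gamma$ by positivity. This gives
$$0\le\frac3{\alpha-1}-\frac4{\alpha-\beta}+O\big(M\log(|\gamma|+3)\big).$$
Taking $\alpha-1$ to be a small multiple of $1/(M\log(|\gamma|+3))$, we deduce that $1-\beta\gg1/(M\log(|\gamma|+3))$.

There are $O(M\log(|v|+3))$ zeros with $|\gamma-v|\le1$. Hence the explicit formula, truncated at height $\exp(\sqrt{\log t})$, bounds the left side of \eqref{PNT} by
$$\ll Mt(\log t)^{2}\exp\big(-c'\sqrt{\log t}/M\big)$$
for some absolute $c'>0$. This implies \eqref{PNT} when $A$ is large enough.
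\end{proof}

\section{From lattice points to random products of Hecke eigenvalues}

In this section we express the variance in terms of Hecke eigenvalues. We then split the integers into sets on which their large prime factors are independent. Unless stated otherwise, sums over $j$ run over odd $j\ge3$.

Let $m$ be the odd part of $n$. Take $u=8$ if $n$ is odd and $u=24$ if $n$ is even, so that $N=u\sigma(m)$. Define
$$H_j(n):=\frac m{\sigma(m)}\cdot\frac u{2j}\sum_{f\in\F_j}\lambda_f(m)^2\ge0.$$
Since $\lambda_f(m)^2=\sum_{d\mid m}\lambda_f(d^2)$, we have
\begin{equation}\label{HE}
|H_j(n)-1|\le\sum_{d\mid m}|E_j(d)|.
\end{equation}

\begin{proposition}\label{Spectral}
For $0<R\le\pi/2$ we have
$$\frac{V(n,R)}{N\mu_R}=\sum_jw_jH_j(n),$$
where
$$w_j:=\frac{2c_j^2}{\mu_R},\qquad c_j:=\frac2\pi\int_0^R\sin j\theta\,\sin\theta\,d\theta.$$
\end{proposition}

\begin{proof}
The indicator function of $C(1,R)$ is a class function, with expansion $\sum c_j\operatorname{tr}\rho_j$ over all $j\ge1$. Put $A_j=\sum_{\mathbf v\in\mathcal E(n)}\rho_j(\mathbf v)$, which vanishes for even $j$ because $\mathcal E(n)=-\mathcal E(n)$. Then
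$$|\mathcal E(n)\cap C(\mathbf z,R)|-N\mu_R=\sum_jc_j\operatorname{tr}\big(\rho_j(\mathbf z)^{-1}A_j\big)$$
in $L^2(S^3)$. Schur orthogonality gives $V(n,R)=\sum_jc_j^2\|A_j\|^2/j$, with the Hilbert--Schmidt norm.

If $n$ is odd, then $A_j=u\sqrt m\,T_j(m)$. If $n=2^am$ with $a\ge1$, the elements of $\mathbb Z^4$ of norm $n$ are exactly the $(1+\mathbf i)^a\mathbf v$ with $\mathbf v\in\mathcal O_{24}$ of norm $m$. So $A_j$ is $u\sqrt m\,T_j(m)$ times a unitary operator. In both cases Lemma \ref{JLlemma} gives $\|A_j\|^2=u^2m\sum_{f\in\F_j}\lambda_f(m)^2=2jNH_j(n)$.
\end{proof}

We record three properties of the weights. Integration by parts gives
\begin{equation}\label{cj}
c_j=-\frac{2\sin R\cos jR}{\pi j}+O\Big(\frac1{j^2}\Big).
\end{equation}
Together with the trivial bound $c_j\ll jR^3$, this yields
\begin{equation}\label{wbound}
w_j\ll R\min\{(jR)^2,(jR)^{-2}\}.
\end{equation}
Since $\mu_R=\frac2{3\pi}R^3(1+O(R^2))$, we also have, uniformly in $j$,
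\begin{equation}\label{wlimit}
w_j=R\big(W(jR)+O(R^2)\big),\qquad W(v):=\frac{12}\pi\Big(\int_0^1t\sin vt\,dt\Big)^2.
\end{equation}
Here $W(v)\ll v^{-2}$, and $\int_0^\infty W(v)\,dv=2$ by Plancherel's theorem.

From now on $x$ is large, $A$ is the constant of Lemma \ref{ST}, and
$$L:=\log\log x,\qquad J:=\exp(L^2),\qquad y:=\exp(L^A),\qquad B:=L^{2A+3}.$$
We first dispose of the weights $j>J$. By \eqref{HE} and Lemma \ref{Average},
$$\sum_{n\le x}\sum_{j>J}\frac{|H_j(n)-1|}j\ll xJ^{-c}(\log x)^5.$$
Therefore almost all $n\le x$ satisfy
\begin{equation}\label{Largej}
\sum_{j>J}\frac{|H_j(n)-1|}j\le\frac1L.
\end{equation}
For such $n$ and all $R\le\pi/2$, \eqref{wbound} gives
\begin{equation}\label{Tail}
\sum_{j>J}w_jH_j(n)\ll\min\Big\{1,\frac1{RJ}\Big\}.
\end{equation}

Divide $(y,\infty)$ into the intervals $(ye^{(i-1)/L^2},ye^{i/L^2}]$, $i\ge1$, which we call \emph{cells}. A \emph{box} is the set of all integers $n_0p_1\cdots p_r$, where $n_0$ is a fixed integer with no prime factor above $y$, and $p_1,\dots,p_r$ range over the primes in $r$ fixed distinct cells. Distinct boxes are disjoint. We call a box \emph{good} if it is contained in $[1,x]$ and
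\begin{equation}\label{Good}
|r-L|\le L^{2/3},\qquad\tau(n_0)\le L^{A+1},\qquad\sum_{j\ge e^{L/10}}\frac{|H_j(n_0)-1|}j\le L^{-50}.
\end{equation}

\begin{lemma}\label{Boxes}
Almost all $n\le x$ lie in a good box.
\end{lemma}

\begin{proof}
The number of $n\le x$ divisible by the product of two primes from the same cell, equal or not, is
$$\ll x\sum_{i\ge1}\Big(\frac{L^{-2}}{\log y+iL^{-2}}\Big)^2=o(x).$$
So almost all $n\le x$ lie in a box. Let $n_0$ be the largest divisor of $n$ with no prime factor above $y$. The mean values of $\tau(n_0)$ and of $\log n_0$ over $n\le x$ are both $O(\log y)$. Hence $\tau(n_0)\le L^{A+1}$ and $n_0\le y^L$ for almost all $n$. Then $\omega(n_0)\ll\log L$, and the condition on $r$ follows from the Hardy--Ramanujan theorem. Next, \eqref{HE} and Lemma \ref{Average} give
$$\sum_{n\le x,\ n_0\le y^L}|H_j(n_0)-1|\ll xj^{-c}L^{5A+5},$$
so the last condition in \eqref{Good} holds for almost all $n$ by Markov's inequality. Finally, if $r\le2L$ and the box of $n$ is not contained in $[1,x]$, then $n>xe^{-2/L}$.
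\end{proof}

Fix a good box, and let $n=n_0p_1\cdots p_r$ be uniformly distributed in it. Then $p_1,\dots,p_r$ are independent. By Lemma \ref{Boxes}, an event which has probability $1-o(1)$, uniformly over good boxes, holds for almost all $n\le x$. Note that $\omega(n)=r+O(\log L)$.

Let $m_0$ be the odd part of $n_0$. For a newform $f$ occurring $k_f\in\{0,1,2\}$ times in $\F_{j(f)}$, put
$$X_f:=\prod_{i=1}^r\lambda_f(p_i)^2,\qquad b_f:=\frac{m_0}{\sigma(m_0)}\cdot\frac{uk_f}{2j(f)}\,\lambda_f(m_0)^2.$$
From now on sums over $f$ run over distinct newforms with $k_f\ge1$. The $b_f$ are constant on the box, and we have
\begin{equation}\label{HX}
H_j(n)=\big(1+O(L/y)\big)\sum_{j(f)=j}b_fX_f,
\end{equation}
where
\begin{equation}\label{bf}
0\le b_f\le\frac B{j(f)},\qquad\sum_{j(f)=j}b_f=H_j(n_0)\le B.
\end{equation}

For $2/3\le q\le1$, define the probability density $e_q(\theta):=|2\cos\theta|^{2q}/\kappa(q)$ with respect to $\mu_{ST}$. Let $S_q$ be a sum of $r$ independent copies of $\log(4\cos^2\theta)$, where $\theta$ has law $e_q\,d\mu_{ST}$. With $\psi:=\log\kappa$, the variable $S_q$ has mean $r\psi'(q)$ and variance $r\psi''(q)\asymp L$. Its summands have a uniformly bounded exponential moment. The formula for $\kappa$ gives
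$$\psi(1)=0,\qquad\psi'(1)=\tfrac12,\qquad\psi''(1)=\nu^2.$$

\begin{proposition}\label{Moments}
Let $2/3\le q\le1$, and let $\phi:\mathbb R\to[0,1]$ be $1$-Lipschitz. Put $P=\E\phi(S_q)$ and
$$Y_f:=\kappa(q)^{-r}X_f^q\,\phi(\log X_f),$$
with $Y_f=0$ if $X_f=0$. Then for $j(f)\le J$ we have
\begin{equation}\label{First}
\E Y_f=P+O(L^{-50}).
\end{equation}
Suppose further that $\phi$ vanishes on $[\ell,\infty)$. If $a_f\ge0$ are supported on $j(f)\le J$ and $\sum_fa_f\ll1$, then
\begin{equation}\label{Second}
\E\Big(\sum_fa_f(Y_f-P)\Big)^2\ll e^{q\ell}\kappa(q)^{-r}\max_fa_f+L^{-50}.
\end{equation}
\end{proposition}

\begin{proof}
We have $Y_f=\Psi(\theta_f(p_1),\dots,\theta_f(p_r))$, where
$$\Psi(\theta_1,\dots,\theta_r):=\phi\Big(\sum_{i}\log(4\cos^2\theta_i)\Big)\prod_ie_q(\theta_i).$$
The integral of $\Psi$ against $\mu_{ST}^{\otimes r}$ is $P$. As a function of $\theta_i$ alone, $\Psi$ is $\prod_{h\ne i}e_q(\theta_h)$ times a function of the form $e_q(\theta)\phi(v+\log(4\cos^2\theta))$. Since $2q\ge1$, the latter is bounded and Lipschitz, uniformly in $v$.

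Let $f\ne g$. Replace the pairs $(\theta_f(p_i),\theta_g(p_i))$, one at a time, by independent pairs with law $\mu_{ST}\otimes\mu_{ST}$. At the $i$-th step, condition on the other pairs and apply Lemma \ref{ST}. By the same lemma, each of the other pairs $(\theta,\theta')$ satisfies $\E[e_q(\theta)e_q(\theta')]=1+O(L^{-51})$. So this step changes the expectation of $Y_fY_g$ by
$$\ll L^{-51}\big(1+O(L^{-51})\big)^{r-1}\ll L^{-51}.$$
It follows that $\E Y_fY_g=P^2+O(L^{-50})$. The same argument with $G=1$ in Lemma \ref{ST} gives \eqref{First}.

Thus $\E(Y_f-P)(Y_g-P)\ll L^{-50}$ for $f\ne g$. On the diagonal, the bound $0\le Y_f\le e^{q\ell}\kappa(q)^{-r}$ and \eqref{First} give
$$\E(Y_f-P)^2\le\E Y_f^2+O(L^{-50})\ll e^{q\ell}\kappa(q)^{-r}+L^{-50}.$$
Expanding the square in \eqref{Second} completes the proof.
\end{proof}

\section{Upper and lower bounds for the variance}

We begin by locating the minimum in the definition of $Q(r,R)$. Let
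$$I(q):=q\psi'(q)-\psi(q).$$
This function increases from $I(2/3)=0.3133\ldots$ to $I(1)=1/2$. The logarithmic derivative of $\kappa(q)^{r/q}R^{2-2/q}$ is $(rI(q)-2\log(1/R))/q^2$. So the minimizing $q$ solves $rI(q)=2\log(1/R)$ if this equation has a solution in $[2/3,1]$. It equals $2/3$ for larger $R$, and $1$ for smaller $R$. In each of the three cases, substitution shows that
\begin{equation}\label{Qformula}
Q(r,R)=\frac{\kappa(q)^re^{(1-q)r\psi'(q)}}{RK_0},\qquad K_0:=\max\{1/R,\ e^{rI(q)/2}\}.
\end{equation}
In particular, on a good box we have $Q(r,R)=1$ for $R\le e^{-L}$. Also $Q(\omega(n),R)=Q(r,R)L^{O(1)}$ for every $R$.

\begin{proposition}\label{Upper}
For almost all $n\le x$, we have
$$V(n,R)\le N\mu_R\,Q(\omega(n),R)L^{O(1)}\qquad\text{for all }0<R\le\pi/2.$$
\end{proposition}

\begin{proof}
We work in a good box. For $K\le J$ a power of $2$, let $Z_K$ be the sum of the $X_f$ with $K<j(f)\le\min\{2K,J\}$. It has $O(K^2)$ terms. By the subadditivity of $t\mapsto t^q$, and \eqref{First} with $\phi=1$,
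$$\E Z_K^q\ll K^2\kappa(q)^r\qquad(2/3\le q\le1).$$
For each $K$ choose the $q$ that minimizes $(K^2\kappa(q)^r)^{1/q}$. By Markov's inequality, $Z_K^q\le L^3K^2\kappa(q)^r$ outside an event of probability $O(L^{-3})$. There are $O(L^2)$ values of $K$. So with probability $1-O(1/L)$ we have
$$Z_K\le L^{9/2}\big(K^2\kappa(q)^r\big)^{1/q}$$
for all $K$ and all $q\in[2/3,1]$. On this event, \eqref{wbound}, \eqref{HX} and \eqref{bf} give, for every $R$ and $q$,
\begin{align*}
\sum_{j\le J}w_jH_j(n)&\ll B\sum_K\min\{(KR)^3,(KR)^{-1}\}\frac{Z_K}{K^2}\\
&\ll BL^{9/2}\kappa(q)^{r/q}R^{2-2/q}\sum_K\min\{(KR)^3,(KR)^{-1}\}(KR)^{2/q-2}.
\end{align*}
Since $0\le2/q-2\le1$, each term of the last sum is at most $1$. Hence the left side is $\ll BL^7Q(r,R)$.

The terms $j>J$ contribute $O(Q(r,R))$ by \eqref{Tail}. Indeed, $Q(r,R)=1$ if $R\le e^{-L}$. Otherwise $1/(RJ)\le e^{L-L^2}$, while $Q(r,R)\gg\kappa(2/3)^{3r/2}\ge e^{-L}$. The claim now follows from Proposition \ref{Spectral}.
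\end{proof}

\begin{proposition}\label{Lower}
Let $e^{-L}\le R\le1$. In a good box, with probability $1-O(L^{-9})$, we have
$$V(n,R)\gg N\mu_R\,Q(r,R)/(BL^7).$$
\end{proposition}

\begin{proof}
Let $q$ and $K_0$ be as in \eqref{Qformula}, and put $K=BL^5K_0$. Then $e^{L/10}\le K\le J/2$ and $KR\ge L^5$. Define
$$a_f:=RKw_{j(f)}b_f\quad\text{if }K<j(f)\le2K,$$
and $a_f=0$ otherwise. In this range $RKw_j\ll1/K$ by \eqref{wbound}, so $\max_fa_f\ll B/K^2$.

Since $R\le1$, we have $\sin2R\gg R$. Summing a geometric series over odd $j$ then gives
$$\sum_{K<j\le2K}\cos^2jR=\frac K4+O\Big(\frac1R\Big).$$
It follows from \eqref{cj}, \eqref{bf} and \eqref{Good} that
$$\sum_fa_f=RK\sum_{K<j\le2K}w_jH_j(n_0)=RK\sum_{K<j\le2K}w_j+O(L^{-50})\asymp1.$$

Put $\ell=r\psi'(q)$. Choose a $1$-Lipschitz function $\phi:\mathbb R\to[0,1]$ which is supported on $[\ell-\log L,\ell]$ and equals $1$ on $[\ell-\log L+1,\ell-1]$. As $\ell$ is the mean of $S_q$, the Berry--Esseen theorem gives $P\gg L^{-1/2}$. Moreover $e^{q\ell}\kappa(q)^{-r}=e^{rI(q)}\le K_0^2$, so the right side of \eqref{Second} is $O(L^{-10})$. By Chebyshev's inequality,
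$$\sum_fa_fY_f\gg L^{-1/2}$$
with probability $1-O(L^{-9})$.

If $Y_f\ne0$ then $X_f\ge e^\ell/L$. Hence $X_f\ge L^{-1}\kappa(q)^re^{(1-q)\ell}Y_f$ for every $f$. All terms in Proposition \ref{Spectral} are nonnegative, so on the above event
$$\frac{V(n,R)}{N\mu_R}\gg\frac1{RK}\sum_fa_fX_f\gg\frac{\kappa(q)^re^{(1-q)\ell}}{RKL^{3/2}}=\frac{Q(r,R)}{BL^{13/2}},$$
by \eqref{Qformula}.
\end{proof}

\section{The transition: Proofs of Theorems \ref{Main} and \ref{Transition}}

To obtain asymptotic formulas we first study the unweighted averages
$$M(t):=\frac2t\sum_{j\le t}H_j(n).$$

\begin{proposition}\label{Cesaro}
Let $e^{L/5}\le t\le J$. In a good box, with probability $1-o(1)$, we have
\begin{equation}\label{Window}
M(t)=\Phi\left(\frac{2\log t-r/2}{\nu\sqrt L}\right)+o(1),
\end{equation}
uniformly in $t$ and in the box. If moreover $t\ge e^{(1/4+\varepsilon)L}$ for a fixed $\varepsilon>0$, then
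\begin{equation}\label{Beyond}
\E|M(t)-1|\ll_\varepsilon L^{-25}.
\end{equation}
\end{proposition}

\begin{proof}
Put $t_0=t/(BL^{50})\ge e^{L/10}$. Let $a_f=2b_f/t$ if $t_0<j(f)\le t$, and $a_f=0$ otherwise. By \eqref{Good} and \eqref{bf},
$$\sum_fa_f=1+O(L^{-50}),\qquad\max_fa_f\le\frac{2B^2L^{50}}{t^2}.$$
By \eqref{First} we have $\E X_f\ll1$, so the terms $j\le t_0$ contribute $O(Bt_0/t)$ to $\E M(t)$. Hence, by \eqref{HX},
\begin{equation}\label{Mapprox}
\E\Big|M(t)-\sum_fa_fX_f\Big|\ll L^{-50}.
\end{equation}

For real $\ell$, let $\phi_\ell$ equal $1$ on $(-\infty,\ell-1]$, equal $0$ on $[\ell,\infty)$, and be linear in between. Write
$$Z(\ell):=\sum_fa_fX_f\phi_\ell(\log X_f),\qquad P(\ell):=\E\phi_\ell(S_1),$$
and put $\ell_\pm=2\log t\pm L^{1/3}$. By \eqref{Second} with $q=1$,
\begin{equation}\label{Zminus}
\E|Z(\ell_-)-P(\ell_-)|\ll L^{-25}.
\end{equation}
The difference $\sum_fa_fX_f-Z(\ell_-)$ is nonnegative, and by \eqref{First} its mean is $1-P(\ell_-)+O(L^{-50})$. If $t\ge e^{(1/4+\varepsilon)L}$, then $\ell_--1\ge\E S_1+\varepsilon L$, and Chernoff's bound gives $1-P(\ell_-)\ll_\varepsilon L^{-50}$. This proves \eqref{Beyond}.

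For general $t$, the Berry--Esseen theorem shows that both $P(\ell_-)$ and $P(\ell_+)$ equal the right side of \eqref{Window}. So the nonnegative variable $Z(\ell_+)-Z(\ell_-)$ has mean $o(1)$, by \eqref{First}. By Markov's inequality, the probability that $X_f>e^{\ell_+-1}$ for some $f$ with $j(f)\le t$ is $\ll t^2e^{-\ell_+}=o(1)$. Outside this event $\sum_fa_fX_f=Z(\ell_+)$. Combining these facts with \eqref{Mapprox} and \eqref{Zminus} gives \eqref{Window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Transition}]
We first explain how to pass from $M(t)$ to the weights $w_j$. For $0\le v_1<v_2$ we have
$$R\sum_{v_1/R<j\le v_2/R}H_j(n)=\tfrac12\big(v_2M(v_2/R)-v_1M(v_1/R)\big),$$
where the second term is omitted if $v_1=0$. Suppose that $R\to0$, that $0\le\beta\le1$, and that $M(v/R)=\beta+o(1)$ for each fixed $v>0$. Fix $\xi\ge1$, and approximate $W$ uniformly on $[0,\xi]$ by step functions. Using \eqref{wlimit} and $H_j(n)\ge0$, we obtain
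\begin{equation}\label{Pass}
\sum_{j\le\xi/R}w_jH_j(n)=\frac\beta2\int_0^\xi W(v)\,dv+o(1)=\beta+O(1/\xi)+o(1).
\end{equation}
Any given accuracy requires only finitely many values of $v$. So if the hypothesis holds in probability, then so does \eqref{Pass}.

(a) Put $t_1=e^{(1/4+\varepsilon/2)L}$. Apply \eqref{Beyond} and Markov's inequality at $t=J$ and at the $O(L^3)$ points $t_1e^{i/L}\le J$, $i\geq 0$. Since $tM(t)$ is nondecreasing, we find that almost all $n\le x$ satisfy $M(t)=1+O(1/L)$ for all $t_1\le t\le J$. By \eqref{Largej}, this extends to all $t\ge t_1$.

For such $n$, \eqref{Pass} holds with $\beta=1$, uniformly for $R\le e^{-(1/4+\varepsilon)L}$. Moreover, \eqref{wbound} gives
$$\sum_{j>\xi/R}w_jH_j(n)\ll\sum_{i\ge1}\frac{M(2^i\xi/R)}{2^i\xi}\ll\frac1\xi.$$
Part (a) follows from Proposition \ref{Spectral} on letting $\xi\to\infty$.

(b) If $R\le e^{-L}$, the value of $\Phi$ in the statement is $1-o(1)$ for almost all $n$, and the claim follows from (a).

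If $R\ge e^{-0.21L}$, that value is $o(1)$ for almost all $n$. Since $\psi(1)=0$ and $\psi'(1)=1/2$, we can fix $q<1$ close to $1$ with $\psi(q)+0.42(1-q)<0$. This choice shows that $Q(r,R)\le e^{-c''L}$ on good boxes, for some $c''>0$. The claim then follows from Proposition \ref{Upper}.

In the remaining range, $e^{L/5}\le v/R\le J$ for each fixed $v>0$. By \eqref{Window}, in a good box \eqref{Pass} holds in probability with
$$\beta=\Phi\left(\frac{2\log(1/R)-r/2}{\nu\sqrt L}\right).$$
By \eqref{wbound}, \eqref{Good} and \eqref{First},
$$\E\sum_{\xi/R<j\le J}w_jH_j(n)\ll\sum_{j>\xi/R}w_jH_j(n_0)\ll\frac1\xi.$$
The terms $j>J$ contribute $o(1)$ for almost all $n$, by \eqref{Tail}. We let $\xi\to\infty$ and recall that $\omega(n)=r+O(\log L)$, which gives (b). The last assertion of the theorem follows from (b) and the Erd\H os--Kac theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
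The upper bound is Proposition \ref{Upper}. The lower bound follows from Proposition \ref{Lower} and Lemma \ref{Boxes} when $e^{-L}\le R\le1$. When $R<e^{-L}$ it follows from Theorem \ref{Transition}(a), since $Q\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Disc}]
Note that $\kappa(2/3)^{3/2}=e^{-2\delta}$. Taking $q=2/3$ in Proposition \ref{Upper} shows that, for almost all $n\le x$,
$$V(n,R)\ll NR^2e^{-2\delta\omega(n)}L^{O(1)}\qquad(0<R\le\pi/2).$$
Since $V(n,\pi-R)=V(n,R)$, integration gives $D(n)^2\le N^{-1}e^{-2\delta\omega(n)}L^{O(1)}$.

By H\"older's inequality $\kappa(q)^{1/q}$ is increasing, so $Q(\omega(n),R)\asymp e^{-2\delta\omega(n)}$ for $1/2\le R\le1$. By Fubini's theorem and the uniformity in Theorem \ref{Main}, almost all $n\le x$ satisfy \eqref{MainEq} for a set of $R\in[1/2,1]$ of measure at least $1/4$. This gives the matching lower bound for $D(n)^2$. Finally, $\log\log n\sim L$ and $\omega(n)\sim L$ for almost all $n\le x$, and the corollary follows.
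\end{proof}

\end{document}
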